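\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\err}{\mathrm{err}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{Polynomial instability of saturation\\ in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $F$-saturation number $\sat(G,F)$ is the least size of a maximal $F$-free
subhypergraph of $G$. For all graph patterns, and for complete hypergraph
patterns, replacing the complete host by a random one of constant density $p$
is known to increase this number at most by a logarithmic factor. We show that
for general hypergraphs the increase can be polynomial. For every $r\ge3$ we
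find an $r$-uniform $F$ with $\sat(K_n^r,F)=\Theta(n)$ such that whp
$\sat(G^r(n,p),F)=\Omega(n^{1+1/r})$. With two forbidden hypergraphs, the order
can change from $n$ to $n^{r-1}$. We also find a finite family of $3$-uniform
hypergraphs whose saturation number in $G^3(n,p)$ is whp $O(n\ln^6n)$ for
$p>1/2$ and $n^{1+\Omega(1)}$ for $p<1/2$.
\end{abstract}

\section{Introduction}

Let $G$ be an $r$-uniform hypergraph (an \textit{$r$-graph}) and let
$\mathcal F$ be a finite family of $r$-graphs. A spanning subhypergraph
$H\subseteq G$ is \textit{$\mathcal F$-saturated} in $G$ if it contains no
member of $\mathcal F$ and is inclusion-maximal with this property. The
\textit{saturation number} $\sat(G,\mathcal F)$ is the least number of edges in
such an $H$. We write $\sat(n,\mathcal F)$ when $G$ is the complete $r$-graph
$K_n^r$, and $F$ in place of $\{F\}$.

Erd\H{o}s, Hajnal and Moon \cite{EHM} for $r=2$, and Bollob\'as \cite{Bol} for
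all $r$, proved that
\begin{equation}\label{classic}
\sat(n,K_s^r)=\binom nr-\binom{n-s+r}{r}.
\end{equation}
By a result of K\'aszonyi and Tuza \cite{KT}, $\sat(n,F)=\Theta(n)$ for every
graph $F$ without isolated edges. Pikhurko \cite{Pik} showed that, for every
finite family of $r$-graphs,
\begin{equation}\label{pikhurko}
\sat(n,\mathcal F)=O(n^{r-1}).
\end{equation}

The \textit{random $r$-graph} $G^r(n,p)$ has vertex set $[n]=\{1,\ldots,n\}$,
and each $r$-set is its edge independently with probability $p$. We put
$G(n,p)=G^2(n,p)$. Everywhere below $p\in(0,1)$ is fixed, and \textit{whp} means
``with probability tending to $1$ as $n\to\infty$''.

Random hosts were first considered by Kor\'andi and Sudakov \cite{KS}. They
proved that whp $\sat(G(n,p),K_s)=(1+o(1))n\log_{1/(1-p)}n$ for $s\ge3$, and
asked what happens for other patterns and for hypergraphs. Diskin, Hoshen and
Zhukovskii \cite{DHZ} proved that, for every finite family of graphs, whp
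\begin{equation}\label{graphs}
\sat(G(n,p),\mathcal F)=O(n\ln n).
\end{equation}
For a graph with an isolated edge, the saturation number is bounded both in
$K_n$ and whp in $G(n,p)$ (see \cite{KT,MMTZ}). For hypergraphs, Diskin, Hoshen,
Kor\'andi, Sudakov and Zhukovskii \cite{DHKSZ} showed that, for $s>r$, whp
\begin{equation}\label{cliques}
\sat(G^r(n,p),K_s^r)=(1+o(1))\binom n{r-1}\log_{\frac1{1-p^{r-1}}}n.
\end{equation}

Thus all graphs $F$ and all complete $r$-graphs $F$ whp satisfy
\begin{equation}\label{stable}
\sat(G^r(n,p),F)=O\bigl(\sat(n,F)\ln n\bigr).
\end{equation}
Does \eqref{stable} hold for every $r$-graph? This is a basic case of the
question of Kor\'andi and Sudakov, although we have not seen it stated as a
conjecture. Our first result gives a negative answer for every $r\ge3$.

\begin{theorem}\label{th1}
For every $r\ge3$ there is an $r$-graph $F$ such that $\sat(n,F)=\Theta(n)$ and,
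for every fixed $p\in(0,1)$, whp
\[
\sat(G^r(n,p),F)=\Omega\bigl(n^{1+1/r}\bigr).
\]
\end{theorem}

In $K_n^r$, a sparse $F$-saturated hypergraph is obtained, in the spirit of
\cite{KT}, by joining all vertices to a bounded core. In $G^r(n,p)$ a bounded
core misses a constant fraction of the vertices, so many vertices have to be
joined to many cores. For cliques this is harmless, and it accounts for the
logarithm in \eqref{cliques}. We design $F$ so that a vertex joined to many
cores creates a copy of $F$, unless each of these cores serves only a bounded
number of vertices.

\medskip
\noindent\textbf{Remark.} Such an $F$ has to be special. If every two vertices
of $F$ lie in a common edge, then whp $\sat(G^r(n,p),F)=O(n^{r-1}\ln n)$.
Indeed, split $[n]$ into $N=\lfloor n/L\rfloor$ classes of sizes between
$L=\lceil C\ln n\rceil$ and $2L$. Take a smallest $F$-saturated $r$-graph on the
set of classes, and keep the edges of $G^r(n,p)$ that belong to its blow-up. The
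result is $F$-free, and by \eqref{pikhurko} it has $O(L^rN^{r-1})$ edges. Any
other edge that meets $r$ classes has $L$ independent chances, each of
probability $p^{|E(F)|-1}$, to complete a copy of $F$. Hence, for large $C$, whp
only the $O(Ln^{r-1})$ edges with two vertices in one class can still be added.
If, in addition, every edge of $F$ shares $r-1$ vertices with another edge, then
$\sat(n,F)=\Omega(n^{r-1})$ (see Section \ref{prelim}), and \eqref{stable}
follows.
\medskip

Our second result shows that, with two forbidden hypergraphs, a linear
saturation number can rise to the largest order that \eqref{pikhurko} allows in
the complete host.

\begin{theorem}\label{th2}
For every $r\ge3$ there are $r$-graphs $F_1,F_2$ such that
$\sat(n,\{F_1,F_2\})=\Theta(n)$ and, for every fixed $p\in(0,1)$, whp
\[
\sat(G^r(n,p),\{F_1,F_2\})=\Theta\bigl(n^{r-1}\bigr).
\]
\end{theorem}

In \eqref{graphs} and \eqref{cliques}, the value of $p$ affects only constant
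factors. Our third result shows that it can affect the exponent of $n$, and
locates the transition.

\begin{theorem}\label{th3}
There is a finite family $\mathcal F$ of $3$-graphs with
$\sat(n,\mathcal F)=\Theta(n)$ and the following properties. If $p>1/2$, then whp
\begin{equation}\label{above}
\sat(G^3(n,p),\mathcal F)=O(n\ln^6n).
\end{equation}
If $p<1/2$, then there is $c=c(p)>0$ such that whp
\begin{equation}\label{below}
\sat(G^3(n,p),\mathcal F)=\Omega\bigl(n^{1+c}\bigr).
\end{equation}
\end{theorem}

The family forces most vertices $x$ to select two sets $S(x),T(x)$ of pairs from
their links so that $S(x)\cap T(y)$ is non-empty but has bounded size. For
$p>1/2$, small sets of this kind come from the amplification method of Moore and
Shannon \cite{MS} and Valiant \cite{Val}. For $p<1/2$, two random links can be
coupled so as to be disjoint. No two links of $G^3(n,p)$ look like such a pair,
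but hypercontractivity and a sampling argument turn the coupling into a
polynomial lower bound.

We do not treat $p=1/2$ in Theorem \ref{th3}. We also do not know whether the
bound $O(n^{r-1}\ln n)$, which would extend \eqref{graphs}, holds for all
$r$-graphs.

\medskip
Section \ref{prelim} contains notation and auxiliary facts. Theorems \ref{th1},
\ref{th2} and \ref{th3} are proved in Sections \ref{sec1}, \ref{sec2} and
\ref{sec3} respectively.

\section{Preliminaries}\label{prelim}

From now on $r\ge3$, $G=G^r(n,p)$ and $n$ is large. We write $K+x$ for
$K\cup\{x\}$. For the inequalities of Chernoff and Hoeffding, see
\cite[Chapter 2]{JLR}.

An $r$-set is \textit{fresh} for an $r$-graph $H$ on $[n]$ if it has at most
$r-2$ common vertices with every edge of $H$. At most $rn|E(H)|$ of the $r$-sets
are not fresh. If adding a fresh set to $H$ creates a copy of $F$, then this set
plays the role of an edge that shares $r-1$ vertices with no other edge of $F$.
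Counting of this kind is standard, see \cite{Tuza}.

We need two more notions. A \textit{petal} at a vertex $x$ of $H$ is an edge
$K+y$ of $H$ such that $x\notin K+y$ and $K+x$ is also an edge. To
\textit{attach $M$ petals} to a vertex $w$ means to take $M$ disjoint $r$-sets
$K_i+t_i$ of new vertices and to add the edges $K_i+t_i$ and $K_i+w$,
$i\in[M]$. Distinct vertices $x,y$ are \textit{linked} in $H$ if there is a set
$A$ of $2r-3$ other vertices such that $K+x$ and $K+y$ are edges of $H$ for all
$(r-1)$-sets $K\subset A$.

\begin{lemma}\label{typical}
Fix a positive integer $s$ and $\gamma>0$. Whp $G$ has the following properties.
\begin{enumerate}
\item For any two disjoint families $\mathcal K^+,\mathcal K^-$ of $(r-1)$-sets
of total size at most $s$, at least $\frac12\min\{p,1-p\}^sn$ vertices $x$
satisfy $K+x\in E(G)$ for all $K\in\mathcal K^+$ and $K+x\notin E(G)$ for all
$K\in\mathcal K^-$.
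\item Every set $W$ of at least $\gamma n$ vertices spans at least
$\frac p2\binom{|W|}r$ edges.
\end{enumerate}
\end{lemma}

Both parts follow from Chernoff's inequality and the union bound. In the first,
there are $n^{O(1)}$ events, each failing with probability $e^{-\Omega(n)}$. In
the second, there are at most $2^n$ events, each failing with probability
$e^{-\Omega(n^r)}$.

\begin{lemma}\label{unlinked}
For every positive integer $C$ there is $\beta>0$ such that whp the following
holds for all $H\subseteq G$. If at most $\beta n$ vertices have $C$ pairwise
disjoint petals in $H$, then at least $\beta n^r$ edges of $G$ contain no pair
of vertices linked in $H$.
\end{lemma}

\begin{proof}
Put $s=r2^{rC}+1$, $\alpha=\frac12\min\{p,1-p\}^s$ and $\beta=(\alpha/2)^r/r!$.
Let $R$ be the set of vertices that have $C$ disjoint petals. For $x\notin R$,
let $C_x$ be the union of a maximal family of disjoint petals at $x$. Then
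$|C_x|<rC$, $x\notin C_x$, and every petal at $x$ meets $C_x$.

Choose distinct vertices $x_1,\ldots,x_r\notin R$ one by one. For all $i<j$ we
require that $x_j\notin C_{x_i}$ and that $K+x_j\notin E(G)$ for every
$(r-1)$-set $K\subseteq C_{x_i}$. We also require that
$\{x_1,\ldots,x_r\}\in E(G)$. These conditions do not conflict, since
$\{x_1,\ldots,x_{r-1}\}$ lies in none of $C_{x_1},\ldots,C_{x_{r-1}}$. By Lemma
\ref{typical}, each step offers at least $\alpha n/2$ choices. So we obtain at
least $\beta n^r$ edges of $G$.

Suppose that $x_i$ and $x_j$, $i<j$, are linked through a set $A$. For every
$(r-1)$-set $K\subset A$, the edge $K+x_j$ is a petal at $x_i$, and hence $K$
meets $C_{x_i}$. Therefore $|A\setminus C_{x_i}|\le r-2$, and some $(r-1)$-set
$K\subset A$ lies inside $C_{x_i}$. Since $K+x_j\in E(G)$, this contradicts the
choice of $x_j$.
\end{proof}

Finally, consider $\{0,1\}^N$ with independent coordinates, each equal to $1$
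with probability $p$. The functions
$\chi_J(\omega)=\prod_{i\in J}\frac{\omega_i-p}{\sqrt{p(1-p)}}$,
$J\subseteq[N]$, form an orthonormal basis of $L^2$. For $\rho\in[-1,1]$, the
\textit{noise operator} $\mathrm N_\rho$ is defined by
$\mathrm N_\rho\chi_J=\rho^{|J|}\chi_J$. It is self-adjoint, and
$\|\mathrm N_\rho f\|_2=\|\mathrm N_{|\rho|}f\|_2\le\|f\|_2$. We use the General
Hypercontractivity Theorem (see \cite[Chapter 10]{OD}).

\begin{theorem}\label{hyper}
Let $\lambda=\min\{p,1-p\}$, $q>2$ and
$0\le\rho\le(q-1)^{-1/2}\lambda^{1/2-1/q}$. Then
$\|\mathrm N_\rho f\|_2\le\|f\|_{q/(q-1)}$ for every $f$.
\end{theorem}

The upper bound on $\rho$ tends to $1$ as $q\to2$. So, whenever $|\rho|<1$,
there is $\kappa=\kappa(p,\rho)>0$, independent of $N$, such that
\begin{equation}\label{smallset}
\|\mathrm N_\rho f\|_2\le({\sf E}f)^{1/2+\kappa}
\quad\text{for every $\{0,1\}$-valued }f.
\end{equation}

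\section{Proof of Theorem \ref{th1}}\label{sec1}

Take disjoint sets $V_1,\ldots,V_r,A$ with $|V_i|=i$ and $|A|=2r-3$. The
\textit{parts} are the sets $V_1,\ldots,V_r$ and the one-element subsets of $A$.
A set is \textit{transversal} if it has at most one vertex in each part. Choose
$v_i\in V_i$ and put
\[
e=\{v_1,\ldots,v_r\},\qquad U=(V_1\cup\ldots\cup V_r\cup A)\setminus e.
\]
Let $y$ be the only vertex of $V_2\setminus e$, and fix $w\in V_r\setminus e$.
The edges of the $r$-graph $B$ on $U\cup e$ are
\begin{itemize}
\item all transversal $r$-subsets of the sets $U+v_1$, $U+v_2$ and $U+v_3$,
\item the set $e$.
\end{itemize}
The $r$-graph $F$ is obtained from $B$ by attaching $M=(2r-3)|U|+1$ petals
to $w$.

Let $B^-$ be $B$ without the edge $e$. Call two vertices \textit{adjacent} if
they lie in a common edge of $B^-$. The set $U$ meets $3r-4>r$ parts, which
gives the following two properties.
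\begin{itemize}
\item[(B1)] Any two vertices of $U$ from different parts are adjacent. For
$i\le3$, the vertex $v_i$ is adjacent to all of $U\setminus V_i$. In particular,
every vertex of $U$ is adjacent to at least two of $v_1,v_2,v_3$.
\item[(B2)] Any two edges of $B^-$ are joined by a sequence of edges of $B^-$ in
which consecutive edges share $r-1$ vertices.
\end{itemize}
For (B2), first replace $v_i$, if it is present, by a vertex of $U$ from an
unused part, and then exchange the vertices one at a time. By (B2), $e$ is the
only edge of $F$ that shares $r-1$ vertices with no other edge.

\subsection{Lower bound}

Assume that $G$ satisfies Lemma \ref{unlinked} with $C=M+|V(B)|$, and Lemma
\ref{typical} with $\gamma=\beta/2$. Let $\varepsilon>0$ be a small constant.
Suppose that $H$ is $F$-saturated in $G$ and
$|E(H)|\le\varepsilon n^{1+1/r}$. Then all but $o(n^r)$ of the $r$-sets are
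fresh for $H$. Every fresh edge of $G$ completes a copy of $F$ in which it plays
the role of $e$.

Call a vertex \textit{rich} if it has $C$ disjoint petals in $H$. The vertices
$v_1,v_2$ are linked in $B^-$, so every fresh edge of $G$ contains a pair linked
in $H$. By Lemma \ref{unlinked}, more than $\beta n$ vertices are rich.

A \textit{core} is an injection $\psi\colon U\to[n]$ that maps every transversal
$r$-subset of $U$ to an edge of $H$. Let $N(\psi)$ be the set of all
$x\notin\psi(U)$ such that $\psi(K)+x\in E(H)$ for every transversal
$(r-1)$-set $K\subset U$.

\begin{claim}\label{core}
If $N(\psi)$ contains a rich vertex, then $|N(\psi)|<r$.
\end{claim}

\begin{proof}
Suppose that $|N(\psi)|\ge r$. Map $A$ onto $\psi(A)$, and map $V_i$ onto
$\psi(V_{i+1}\setminus e)$ for every $i<r$. Map $V_r$ injectively into $N(\psi)$
so that $w$ goes to a rich vertex. Every edge of $B$ is transversal, so this is
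an embedding of $B$ into $H$. Among $C$ disjoint petals at the image of $w$, at
least $M$ avoid the image of $B$. Hence $H$ contains $F$, a contradiction.
\end{proof}

Put $D=2r\varepsilon n^{1/r}/\beta$. At most $\beta n/2$ vertices have degree
greater than $D$ in $H$. So the set $W$ of rich vertices of degree at most $D$
has size at least $\beta n/2$. By Lemma \ref{typical}, $W$ spans at least
$\eta n^r$ fresh edges of $G$, where $\eta>0$ does not depend on $\varepsilon$.

We now bound the number of these edges from above. For each of them, fix a copy
of $F$ that it completes. The restriction of this copy to $U$ is a core $\psi$,
and the image of $v_1$ is a rich vertex of $N(\psi)$.

The set $U$ is covered by $r$ edges of $B^-$, each containing $v_2$ or $v_3$.
Indeed, take $r-1$ edges, each consisting of $v_2$, a vertex of $A$ and a vertex
from each of $V_3\setminus e,\ldots,V_r\setminus e$. They can be chosen to cover
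all these $V_i\setminus e$ and $r-1$ vertices of $A$. The last edge consists of
$v_3$, $y$ and the remaining $r-2$ vertices of $A$.

There are at most $n^{r-1}$ choices for the images of $v_2,\ldots,v_r$ in $W$.
After that, there are at most $((r-1)!D)^r$ choices for $\psi$. By Claim
\ref{core}, fewer than $r$ choices remain for the image of $v_1$. Therefore
\[
\eta n^r\le r\,n^{r-1}\bigl((r-1)!D\bigr)^r
=r\left(\frac{2\varepsilon\,r!}{\beta}\right)^rn^r,
\]
which is false for small $\varepsilon$. This proves the bound for $G^r(n,p)$.

Note also that $\sat(n,F)=\Omega(n)$. Indeed, $F$ has no isolated edge, so a
hypergraph that is $F$-saturated in $K_n^r$ has fewer than $r$ isolated
vertices.

\subsection{Upper bound}

It remains to show that $\sat(n,F)=O(n)$. For $i,j\in\mathbb Z_{2r-3}$, write
$i\to j$ if $j-i\in\{1,\ldots,r-2\}$. The relations $i\to j$ and $j\to i$ never
hold together.

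Place $2r-3$ copies of the hypergraph induced by $F$ on $V(F)\setminus e$ on
disjoint sets $W_j\subset[n]$, $j\in\mathbb Z_{2r-3}$. Let $U_j,y_j,w_j$ be the
copies of $U,y,w$ in $W_j$. The set $U_j$ inherits its parts from $U$. Put
$X=[n]\setminus\bigcup_jW_j$. The hypergraph $H_0$ consists of these copies and,
for every $j$ and every transversal $(r-1)$-set $K\subset U_j$, of the edges
\begin{itemize}
\item $K+x$ for all $x\in X$,
\item $K+u$ for all $u\in W_i$ with $i\to j$, provided that $y_j\notin K$.
\end{itemize}
No edge of $H_0$ has two vertices in $X$.

\begin{lemma}\label{free}
The hypergraph $H_0$ is $F$-free.
\end{lemma}

We deduce the upper bound before proving the lemma. Let $f$ be an $r$-set that
contains distinct $x_1,x_3\in X$, and let $x_2$ be another vertex of $f$. If
$x_2\in X$, choose any $j$ with $f\cap W_j=\varnothing$. If $x_2\in W_i$, choose
such a $j$ with $i\to j$. This is possible because there are $r-2$ candidates
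and $f$ has only $r-3$ further vertices. Then $f$ completes a copy of $F$ on
$f\cup W_j$, with $x_1,x_2,x_3$ in the roles of $v_1,v_2,v_3$.

By Lemma \ref{free}, $H_0$ extends to an $F$-saturated subhypergraph of $K_n^r$.
Each edge of this extension has at most one vertex in $X$. Since $n-|X|=O(1)$,
the extension has $O(n)$ edges.

\begin{proof}[Proof of Lemma \ref{free}]
Call an edge of $H_0$ \textit{pendant} if it is a copy of an edge of $F$ outside
$B$. Every other edge has at least $r-1$ vertices in exactly one $U_j$, and they
form a transversal set. We call this $j$ the \textit{home} of the edge. Every
edge with two vertices in $U_j$ is non-pendant and has home $j$.

Any $r-1$ vertices of a pendant edge in $W_i$ include a vertex of
$W_i\setminus U_i$. A non-pendant edge through that vertex has no other vertex
in $W_i$. Hence the pendant edges form pairs $K+t$, $K+w_i$, and an edge of a
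pair shares $r-1$ vertices only with the other edge of the pair.

Two non-pendant edges that share $r-1$ vertices have the same home. Indeed, let
their homes be $i\ne j$. At most one common vertex lies outside $U_i$, and at
most one lies outside $U_j$. So $r=3$, one common vertex is in $U_i$, and the
other is in $U_j$. This requires both $i\to j$ and $j\to i$, which is impossible.

Suppose now that $\varphi$ is an embedding of $F$ into $H_0$. Since
$M>|\bigcup_jU_j|$, one of the $M$ attached petals is mapped to an edge that
misses $\bigcup_jU_j$. This edge is a pendant edge $K+t$, and so
$\varphi(w)=w_i$ for some $i$. Moreover, by (B2), all edges of $B^-$ are mapped
to non-pendant edges with the same home $j$. Let
\[
O=\{v\in V(B):\ \varphi(v)\notin U_j\}.
\]
Then $|O|\ge|V(B)|-|U|=r$, and no two vertices of $O$ are adjacent.

We first show that $w\notin O$. Take $v_1$, one vertex from each of
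$V_2\setminus e,\ldots,V_{r-1}\setminus e$, and all of $A$. These $3r-4$
vertices are adjacent to each other and to $w$. If $w\in O$, then $i\ne j$, so
their images lie in distinct parts of $U_j\setminus\{y_j\}$. But this set meets
only $3r-5$ parts.

By (B1), the set $O\cap U$ lies in one part. As it misses $w$, it has at most
$r-2$ elements. Hence $|O\cap e|\ge2$, and $\varphi(e)$ is not an edge with home
$j$. So $\varphi(e)$ has at most one vertex in $U_j$, and at least two of
$v_1,v_2,v_3$ belong to $O$. By (B1), every vertex of $U$ is adjacent to one of
these two, whence $O\cap U=\varnothing$. Thus $\varphi(U)=U_j$ and $O=e$.

Finally, $\varphi^{-1}(y_j)\in U$ is adjacent to two of $v_1,v_2,v_3$. A vertex
outside $U_j$ that lies together with $y_j$ in an edge with home $j$ belongs to
$X$. So the edge $\varphi(e)$ has two vertices in $X$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec2}

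Let $e=\{v_1,\ldots,v_r\}$ and let $A$ be a set of $2r-3$ other vertices. The
edges of $F_1$ are $e$ and the sets $K+v_1$, $K+v_2$ for all $(r-1)$-sets
$K\subset A$. The $r$-graph $F_2$ is obtained by attaching $M=(r-1)(2r-3)+1$
petals to a single vertex.

\subsection{Lower bounds}

Neither hypergraph has an isolated edge, so $\sat(n,\{F_1,F_2\})=\Omega(n)$ as
before.

Let $H$ be $\{F_1,F_2\}$-saturated in $G$. No vertex has $M$ disjoint petals in
$H$. By Lemma \ref{unlinked}, whp at least $\beta n^r$ edges of $G$ contain no
pair linked in $H$. A fresh edge of $G$ can complete a forbidden copy only as
the edge $e$ of $F_1$, and then it contains a linked pair. So none of these
$\beta n^r$ edges is fresh, and $|E(H)|\ge\beta n^{r-1}/r$.

\subsection{Upper bounds}

In $K_n^r$, take disjoint $(2r-3)$-sets $A_1,\ldots,A_{r-1}$ and let $X$ be the
set of the remaining vertices. Let $H_0$ consist of the edges $K+x$, where
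$x\in X$ and $K$ is an $(r-1)$-subset of some $A_i$.

There are no $M$ disjoint edges in $H_0$, so it is $F_2$-free. Suppose that $x$
is linked to another vertex through a set $A$. If $x\notin X$, then every
$(r-1)$-subset of $A$ has exactly one vertex in $X$, which is impossible since
$|A|\ge r\ge3$. So linked vertices lie in $X$. No edge of $H_0$ has two vertices
in $X$, and therefore $H_0$ is $F_1$-free.

An $r$-set with two vertices in $X$ misses some $A_i$ and so completes a copy of
$F_1$. Hence every saturated extension of $H_0$ has $O(n)$ edges.

For $G^r(n,p)$, it suffices to show that every $r$-graph on $[n]$ with more than
$rM\binom n{r-1}$ edges contains $F_2$. While some $(r-1)$-set lies in at least
one and at most $rM$ edges, delete these edges. A non-empty hypergraph remains,
and every $(r-1)$-subset of its edge lies in more than $rM$ edges. Fix a
non-isolated vertex $x$ of it. Suppose that fewer than $M$ disjoint petals at
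$x$ have been found, and let $Y$ be their union. Take an edge through $x$ and
replace its vertices in $Y$, one at a time, by vertices outside $Y$. We get an
edge $K+x$ disjoint from $Y$. Extending $K$ by a vertex outside $Y+x$ gives one
more petal. Repeating this, we find $F_2$.

\section{Proof of Theorem \ref{th3}}\label{sec3}

In this section $r=3$, and we write $xyz$ for $\{x,y,z\}$. Let $H$ be a
$3$-graph.
\begin{itemize}
\item An ordered triple $(x,a,b)$ is a \textit{hook} if $xab\in E(H)$ and there
is a pair $uv$ such that $xuv,auv\in E(H)$.
\item For $x\ne y$, an ordered pair $(a,b)$ is a \textit{bridge} from $x$ to $y$
if $(x,a,b)$ and $(y,b,a)$ are hooks. Then $(b,a)$ is a bridge from $y$ to $x$.
In this case we say that $x$ and $y$ are \textit{bridged}, and we call them
\textit{ends}.
\item A vertex is \textit{central} if it belongs to a pair that lies in at least
two edges.
\end{itemize}
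We call $H$ \textit{bad} if at least one of the following holds:
\begin{itemize}
\item[(a)] there are three bridges from some $x$ to some $y$;
\item[(b)] the vertices of some edge are pairwise bridged;
\item[(c)] some end is central;
\item[(d)] some edge consists of two ends and a central vertex.
\end{itemize}
Each condition is preserved by adding edges and is witnessed by at most $21$
vertices. Let $\mathcal F$ be the family of all bad $3$-graphs on at most $21$
vertices. Then a $3$-graph is $\mathcal F$-free if and only if it is not bad.

Every edge in the definition of a bridge shares two vertices with another such
edge. So adding a fresh triple to $H$ creates no bridges and no central
vertices. Consequently,
\begin{equation}\label{fresh}
\begin{gathered}
\text{if $H$ is $\mathcal F$-saturated, then every fresh edge of the host}\\
\text{has the form described in (b) or (d).}
\end{gathered}
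\end{equation}
In particular, $\sat(n,\mathcal F)=\Omega(n)$, since three isolated vertices
would contradict \eqref{fresh}.

\subsection{$p>1/2$}

\begin{lemma}\label{amplify}
Let $p>1/2$. There are $m=O(\ln^2n)$ and families $\mathcal S,\mathcal T$ of
subsets of $[m]$ such that
\begin{enumerate}
\item $|S\cap T|=1$ for all $S\in\mathcal S$ and $T\in\mathcal T$;
\item the permutations of $[m]$ that preserve both families act transitively;
\item with probability at least $1-n^{-2}$, a set that includes each element of
$[m]$ independently with probability $p$ contains a member of each family.
\end{enumerate}
\end{lemma}

We postpone the proof and derive \eqref{above}. Put
$\ell=\lceil2p^{-2}\ln n\rceil$. Before exposing $G$, fix pairs $a_ib_i$,
$i\in[m]$. For each of their $2m$ vertices fix $\ell$ further pairs, called its
\textit{tags}. All these pairs are disjoint, and we call them \textit{blocks}.
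Let $U$ be their union and $X=[n]\setminus U$. Note that $|U|=O(\ln^3n)$.

For each $x\in X$ independently, choose $S_x\in\mathcal S$ and
$T_x\in\mathcal T$ uniformly among the members contained in
$\{i:xa_ib_i\in E(G)\}$. If there is no such member, take the empty set; whp
this happens for no $x$. Let $H_0$ consist of the edges of $G$ of the following
forms:
\begin{itemize}
\item $xa_ib_i$, where $x\in X$ and $i\in[m]$;
\item $zuv$, where $z$ is some $a_i$ or $b_i$, and $uv$ is a tag of $z$;
\item $xuv$, where $x\in X$, and $uv$ is a tag of some $a_i$ with $i\in S_x$ or
of some $b_i$ with $i\in T_x$.
\end{itemize}
Every edge of $H_0$ is a block together with one more vertex, which we call an
\textit{apex} of that block.

Two further properties hold whp. First, since $(1-p^2)^\ell\le n^{-2}$, for all
$x\in X$ and $z\in\{a_i,b_i:i\in[m]\}$ there is a tag $uv$ of $z$ with
$xuv,zuv\in E(G)$. Second, by transitivity, each $i$ belongs to $S_x$ with
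probability at least $1/(2m)$, and the same is true for $T_x$. So the vertices
of $X$ are apexes of a given block independently, each with probability at least
$p/(2m)$. Hence every block has at least two apexes.

Let us find the central vertices and the bridges of $H_0$. If a pair $uv$ is not
a block and lies in two edges, then each of $u,v$ is an apex of the block of the
other. This is impossible: the only apexes in $U$ are the vertices $a_i,b_i$,
and they are apexes of tags only. So the pairs lying in two edges are exactly
the blocks, and $U$ is the set of central vertices.

Let $(a,b)$ be a bridge from $x$ to $y$. Then $ab$ is a block, $x$ and $a$ are
apexes of a common block, and so are $y$ and $b$. It follows that $x,y\in X$ and
that
\[
(a,b)=(a_i,b_i)\text{ with }i\in S_x\cap T_y,\quad\text{or}\quad
(a,b)=(b_i,a_i)\text{ with }i\in T_x\cap S_y.
\]
By the first property above, both of these pairs are indeed bridges. Thus $X$ is
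the set of ends, and there are exactly two bridges from any vertex of $X$ to any
other. No edge of $H_0$ has two vertices in $X$, so $H_0$ is not bad.

By (b) and (d), an $\mathcal F$-free extension of $H_0$ has no edge with two
vertices in $X$. So a saturated extension has at most $|U|^2n=O(n\ln^6n)$ edges,
which is \eqref{above}. In $K_n^3$, the same argument with $m=\ell=1$ and
$S_x=T_x=\{1\}$ gives $\sat(n,\mathcal F)=O(n)$.

\begin{proof}[Proof of Lemma \ref{amplify}]
The families are the minterms and maxterms of a read-once formula obtained by
amplification \cite{MS,Val}. We start with $m=1$ and
$\mathcal S=\mathcal T=\{\{1\}\}$.

The \textit{$(k,h)$-step} takes $h$ columns, each consisting of $k$ disjoint
copies of the ground set. A member of the new $\mathcal S$ is obtained by
choosing one column and a member of the old $\mathcal S$ in each of its copies.
A member of the new $\mathcal T$ is obtained by choosing one copy in each column
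and a member of the old $\mathcal T$ in each chosen copy. Properties 1 and 2 are
preserved.

Let $\sigma$ and $\tau$ be the probabilities that the random set contains no
member of $\mathcal S$ and no member of $\mathcal T$ respectively. After a step
they become
\[
\sigma'=\bigl(1-(1-\sigma)^k\bigr)^h,\qquad\tau'\le h\tau^k.
\]
Initially $\sigma=\tau=1-p$. One $(k,2^k)$-step gives $\sigma\le e^{-(2p)^k}$
and $\tau\le(2(1-p))^k$. Since $p>1/2$, both are at most $1/8$ for a large
constant $k$. A $(2,2)$-step replaces $4\max\{\sigma,\tau\}$ by at most its
square. After $t=\lceil\log_2(2\log_2n)\rceil$ such steps we have
$\sigma+\tau\le n^{-2}$ and $m=k2^k4^t=O(\ln^2n)$.
\end{proof}

\subsection{$p<1/2$}

Put $D=\lfloor n^c\rfloor$ and $\delta=n^{-1/4}$, where $c\in(0,1/10]$ is chosen
below. A \textit{list} is a set of at most $D$ ordered pairs of distinct
vertices of $[n]$. There are at most $n^{2D}$ lists. A list \textit{fits} a
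graph on $[n]$ if each of its pairs is an edge of the graph. Lists $S,T$ are
\textit{compatible} if $|S\cap T|\in\{1,2\}$. For a probability distribution
$\mu$ on lists, put
\[
\err_\mu(S)=\mu\{T:\ S\text{ and }T\text{ are not compatible}\}.
\]
The \textit{link} $G_x$ is the graph formed by the pairs $ab$ with
$xab\in E(G)$. Let $\Gamma,\Gamma'$ be copies of $G(n,p)$, independent of each
other and of $G$.

The first lemma below passes from the $n$ links of $G$ to the random graph
$\Gamma$. The second shows that lists fitting $\Gamma$ and $\Gamma'$ cannot be
compatible too often.

\begin{lemma}\label{transfer}
Whp $G$ has the following property for every distribution $\mu$ on lists and
every $t\ge0$. If for at least $0.9n$ vertices $x$ some list $S$ with
$\err_\mu(S)\le t$ fits $G_x$, then with probability at least $0.8$ some list
$S$ with $\err_\mu(S)\le t+2\delta$ fits $\Gamma$.
\end{lemma}

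\begin{lemma}\label{product}
Let $p<1/2$. There is $C=C(p)>0$ with the following property. Let
$\mathcal A,\mathcal B$ be sets of graphs on $[n]$, each of probability at least
$0.8$. Assign a fitting list $S^*(\cdot)$ to every graph in $\mathcal A$, and a
fitting list $T^*(\cdot)$ to every graph in $\mathcal B$. Then
\[
{\sf P}\bigl(\Gamma\in\mathcal A,\ \Gamma'\in\mathcal B,\
S^*(\Gamma)\text{ and }T^*(\Gamma')\text{ are not compatible}\bigr)\ge D^{-C}.
\]
\end{lemma}

Assuming the lemmas, we prove \eqref{below} with $c=\min\{1/10,1/(5C)\}$. Let
$G$ satisfy Lemma \ref{transfer}, and Lemma \ref{typical} with $s=1$ and
$\gamma=p/100$. Suppose that $H$ is $\mathcal F$-saturated in $G$ and
$|E(H)|\le nD/100$. Then only $o(n^3)$ triples are not fresh.

By \eqref{fresh}, the vertices that are not ends span no fresh edge of $G$. By
Lemma \ref{typical}, there are fewer than $pn/100$ of them. At most $0.06n$
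vertices have degree greater than $D/2$ in $H$. So the set $Y$ of ends of degree
at most $D/2$ has size at least $0.93n$. For $x\in Y$, put
\[
S(x)=\{(a,b):(x,a,b)\text{ is a hook}\},\qquad
T(x)=\{(a,b):(x,b,a)\text{ is a hook}\}.
\]
These are lists that fit $G_x$. For $x\ne y$, the set $S(x)\cap T(y)$ is the set
of bridges from $x$ to $y$.

Let $x,y\in Y$ be distinct and lie in no common edge of $H$. At least $pn/2$
vertices $z$ satisfy $xyz\in E(G)$. At most $2D$ of them share an edge of $H$
with $x$ or $y$. So we can choose $z$ to be an end such that $xyz$ is fresh. No
end is central, so \eqref{fresh} shows that $x$ and $y$ are bridged. As $H$ does
not satisfy (a), the lists $S(x)$ and $T(y)$ are compatible.

Let $\mu$ be the distribution of $T(y)$ for a uniform $y\in Y$. We have just
shown that $\err_\mu(S(x))\le(D+1)/|Y|\le\delta$ for all $x\in Y$. By Lemma
\ref{transfer}, there is a set $\mathcal A$ of graphs of probability at least
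$0.8$ with fitting lists $S^*(\cdot)$ satisfying
$\err_\mu(S^*(\cdot))\le3\delta$.

Let $\nu$ be the distribution of $S^*(\Gamma)$ conditioned on
$\Gamma\in\mathcal A$. The average of $\err_\nu(T(y))$ over $y\in Y$ is at most
$3\delta$. By Markov's inequality, $\err_\nu(T(y))\le300\delta$ for at least
$0.99|Y|\ge0.9n$ vertices $y$. A second use of Lemma \ref{transfer} gives a set
$\mathcal B$ of probability at least $0.8$ with fitting lists $T^*(\cdot)$
satisfying $\err_\nu(T^*(\cdot))\le302\delta$. Now Lemma \ref{product} yields
\[
302\,n^{-1/4}\ge D^{-C}\ge n^{-1/5},
\]
which is false for large $n$. This proves \eqref{below}.

\begin{proof}[Proof of Lemma \ref{transfer}]
Put $s=\lceil n^{2/3}\rceil$. Given lists $T_1,\ldots,T_s$ and an integer
$k\in[0,s]$, let $\mathcal Q$ be the set of graphs fitted by some list that is
incompatible with $T_i$ for at most $k$ indices $i$. Replacing a list by its
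intersection with $T_1\cup\ldots\cup T_s$ does not affect these compatibilities.
So membership in $\mathcal Q$ depends only on the edges inside a set $W$ of at
most $2sD=o(n)$ vertices.

The events $\{G_x\in\mathcal Q\}$, $x\notin W$, are independent and have
probability ${\sf P}(\Gamma\in\mathcal Q)$. If this probability is below $0.8$,
then by Chernoff's inequality $\mathcal Q$ contains $G_x$ for at least $0.9n$
vertices $x$ only with probability $e^{-\Omega(n)}$. There are at most
$(s+1)n^{2Ds}=e^{o(n)}$ sets $\mathcal Q$. Hence whp every $\mathcal Q$ that
contains $G_x$ for at least $0.9n$ vertices $x$ satisfies
${\sf P}(\Gamma\in\mathcal Q)\ge0.8$.

Fix such a $G$, and let $\mu$ and $t$ be given. Sample $T_1,\ldots,T_s$
independently from $\mu$. We have $2n^{2D}e^{-2\delta^2s}<1$, since
$D\le n^{1/10}$ and $\delta^2s\ge n^{1/6}$. By Hoeffding's inequality, there is
an outcome such that, for every list $S$, the fraction of the $T_i$ incompatible
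with $S$ differs from $\err_\mu(S)$ by at most $\delta$. Define $\mathcal Q$ by
this outcome and $k=\min\{s,\lfloor(t+\delta)s\rfloor\}$. Every graph fitted by
a list with $\err_\mu\le t$ belongs to $\mathcal Q$, and every graph in
$\mathcal Q$ is fitted by a list with $\err_\mu\le t+2\delta$. The lemma
follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{product}]
Denote the probability in question by $\pi$. Below, $I$ runs over the sets of at
most two ordered pairs. Let $f_I$ be the indicator of the set of graphs in
$\mathcal A$ whose list $S^*$ contains $I$. Define $g_I$ in the same way from
$\mathcal B$ and $T^*$. As $D\ge2$, we have $1+D+\binom D2\le D^2$, and so
\begin{equation}\label{mass}
\sum_I{\sf E}f_I\le D^2,\qquad\sum_I{\sf E}g_I\le D^2.
\end{equation}
Consider the function of two graphs
\[
Z(\omega,\omega')=\sum_I(-1)^{|I|}f_I(\omega)g_I(\omega').
\]
It vanishes outside $\mathcal A\times\mathcal B$. On
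$\mathcal A\times\mathcal B$ it equals $(k-1)(k-2)/2$, where
$k=|S^*(\omega)\cap T^*(\omega')|$. Thus $Z=0$ when the lists are compatible,
and $|Z|\le D^2$ everywhere. With respect to the product measure,
\begin{equation}\label{normZ}
\|Z\|_2\le D^2\sqrt\pi.
\end{equation}

Now define two dependent copies $\Gamma_1,\Gamma_2$ of $G(n,p)$. Independently,
each pair of vertices is an edge of $\Gamma_1$ only with probability $p$, of
$\Gamma_2$ only with probability $p$, and of neither with probability $1-2p$.
The two indicators of a pair have correlation $\rho=-p/(1-p)\in(-1,0)$. Hence
${\sf E}f(\Gamma_1)g(\Gamma_2)=\langle\mathrm N_\rho f,g\rangle$ for all $f,g$.
The graphs $\Gamma_1,\Gamma_2$ have no common edge, so lists that fit them are
disjoint. Therefore
\begin{equation}\label{coupled}
\sum_I(-1)^{|I|}\langle\mathrm N_\rho f_I,g_I\rangle
={\sf E}Z(\Gamma_1,\Gamma_2)
={\sf P}(\Gamma_1\in\mathcal A,\ \Gamma_2\in\mathcal B)\ge0.6.
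\end{equation}

Take $\kappa$ from \eqref{smallset} and put $\theta=(10D^2)^{-1/\kappa}$. Call
$I$ \textit{large} if ${\sf E}f_I\ge\theta$. Let $u_1,\ldots,u_h$ be an
orthonormal basis of the span of the functions $\mathrm N_\rho f_I$ with large
$I$, and let $\Pi$ be the orthogonal projection onto this span. By
\eqref{mass}, $h\le D^2/\theta$. We split the sum in \eqref{coupled} into two
terms. By the Cauchy--Schwarz inequality and \eqref{normZ},
\begin{align*}
\sum_I(-1)^{|I|}\langle\Pi\mathrm N_\rho f_I,g_I\rangle
&=\sum_{j=1}^h\sum_I(-1)^{|I|}
\langle f_I,\mathrm N_\rho u_j\rangle\langle g_I,u_j\rangle\\
&=\sum_{j=1}^h{\sf E}\bigl[Z(\Gamma,\Gamma')\,
(\mathrm N_\rho u_j)(\Gamma)\,u_j(\Gamma')\bigr]
\le h\|Z\|_2\le\frac{D^4\sqrt\pi}{\theta}.
\end{align*}
Large sets $I$ do not contribute to the other term. So, by \eqref{smallset} and
\eqref{mass},
\[
\sum_I\bigl|\langle(1-\Pi)\mathrm N_\rho f_I,g_I\rangle\bigr|
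\le\theta^\kappa\sum_I\sqrt{{\sf E}f_I\cdot{\sf E}g_I}
\le\theta^\kappa D^2=0.1.
\]
Comparing with \eqref{coupled}, we get $\sqrt\pi\ge\theta/(2D^4)$. As $D\ge2$,
this gives $\pi\ge D^{-C}$ with $C$ depending only on $p$.
\end{proof}

\end{document}
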